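\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title[The arithmetic Zariski 4-tuple of twelve lines]{An elementary proof for the arithmetic Zariski 4-tuple of twelve lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \textsc{Guerville-Ball\'e}'s theorem that four conjugate arrangements of twelve lines, defined over the 10th cyclotomic field, have pairwise different oriented topological types and yield arithmetic \textsc{Zariski} pairs. An oriented homeomorphism between two of them multiplies the equation of each line by the exponential of a continuous function. A linear combination of these functions, evaluated at three points, shows that the two arrangements have the same parameter. The proof needs only winding numbers, and every step can be checked by hand.
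\end{abstract}

\maketitle

\section{Introduction}

Since O.~\textsc{Zariski}~\cite{Zar}, one knows that plane curves with the same combinatorics can be embedded in $\CC\PP^2$ in topologically different ways. Following E.~\textsc{Artal}~\cite{Art}, two such curves are said to form a \textsc{Zariski} pair; the pair is \emph{arithmetic} when their equations are conjugate in a number field. Among line arrangements, the first examples were found by G.~\textsc{Rybnikov}~\cite{Ryb} and by \textsc{Artal}, \textsc{Carmona}, \textsc{Cogolludo} and \textsc{Marco}~\cite{ACCM}. The next one is due to B.~\textsc{Guerville-Ball\'e}~\cite{Gue}. He constructed four conjugate arrangements of eleven lines with different oriented and ordered topological types, and removed the condition on the order with a twelfth line. His proof has three ingredients: the invariance theorem of~\cite{AFG} for a linking invariant defined through the boundary manifold; the evaluation of this invariant on braided wiring diagrams produced by computer; and a result of~\cite{ACCM} to handle orientations.

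Several other approaches have appeared since. The example was distinguished by its fundamental groups in~\cite{ACGM}, again by computer. W.~\textsc{Cadegan-Schlieper}~\cite{Cad} generalized the linking invariant, described it algebraically and proved that it is \textsc{Galois} equivariant; see the account in~\cite{GueLoop}. For real arrangements, \textsc{Guerville-Ball\'e} and \textsc{Viu-Sos}~\cite{GV} reduced the invariant to a count of points in a chamber and obtained other \textsc{Zariski} pairs by hand, but the arrangements of~\cite{Gue} are not real. Closest to our argument is the work of T.~\textsc{Shirane}~\cite{Shi} and of \textsc{Artal}, \textsc{Cogolludo} and \textsc{Mart\'in-Morales}~\cite[Section~2.1]{ACM} on a smooth curve together with a triangle. There the linking is read from the equations, by lifting a loop of the triangle to a cyclic cover.

Here we prove the results of~\cite{Gue}, for eleven and for twelve lines, without constructing an invariant. Suppose that a homeomorphism $h$, preserving order and orientation, sends the lines $f_i=0$ to the lines $f_i'=0$. Then $(f_i'\circ h)/f_i$ has a continuous logarithm $u_i$. Whenever three lines are concurrent, the difference of the logarithms attached to two of them is constant on the third. Adding up such differences shows that $h$ preserves one cross-ratio, and this cross-ratio determines the arrangement. As the $u_i$ are single-valued, there is no cycle to follow around the arrangement, no independence of choices to verify and no invariance theorem to quote. Boundary manifolds, braids and branched covers do not appear.

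The arrangements, the triangle on which we work and the residues modulo $5$ of our coefficients all come from~\cite{Gue}; see Remark~\ref{Rmk_Credit}. Breaking the symmetry with an extra line is the device of~\cite{ACCM,Gue}. Our contribution is the argument of Section~\ref{Section_Distinction}. No result of the papers above is used in the proofs.

Section~\ref{Section_Arrangements} presents the arrangements of eleven lines and states the main theorem. Section~\ref{Section_Pairs} deduces the statements on twelve lines. Section~\ref{Section_Distinction} constructs the logarithms and then proves the main theorem.

\section{The arrangements}\label{Section_Arrangements}

We recall the example of~\cite{Gue}, with the same numbering of the lines.

\subsection{The combinatorics}

\begin{de}
The \emph{combinatorics} of an arrangement $\set{L_1,\dots,L_n}$ in $\CC\PP^2$ is the family of the sets $\set{i \mid p\in L_i}$, where $p$ runs over the singular points of $\bigcup L_i$. An \emph{automorphism} of the combinatorics is a permutation of $\set{1,\dots,n}$ which preserves this family.
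\end{de}

Let $\mathcal{K}$ be the family made of the ten sets
\begin{equation}\label{Eq_Multiple}
\begin{gathered}
\set{1,3,5,7},\quad \set{1,4,6,8},\quad \set{2,3,6,9},\quad \set{2,4,5,10},\\
\set{1,10,11},\quad \set{2,7,11},\quad \set{3,8,11},\quad \set{4,9,11},\quad \set{5,8,9},\quad \set{6,7,10},
\end{gathered}
\end{equation}
and of the thirteen pairs in $\set{1,\dots,11}$ which lie in none of them:
\begin{equation}\label{Eq_Double}
\begin{gathered}
\set{1,2},\ \set{1,9},\ \set{2,8},\ \set{3,4},\ \set{3,10},\ \set{4,7},\ \set{5,6},\\
\set{5,11},\ \set{6,11},\ \set{7,8},\ \set{7,9},\ \set{8,10},\ \set{9,10}.
\end{gathered}
\end{equation}

\subsection{Complex realizations}

Let $\alpha$ be a root of $\Phi_{10}(X)=X^4-X^3+X^2-X+1$; in particular $\alpha^5=-1$. Take $L_1=\set{z=0}$ as the line at infinity, and write $(x,y)$ for the point $[x:y:1]$ of $\CC^2=\CC\PP^2\setminus L_1$. The arrangement $\A_\alpha$ consists of $L_1$ and of the projective lines $L_2,\dots,L_{11}$ with affine equations $f_i=0$, where
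\begin{align*}
f_2&=x+y-1, & f_7&=1-\alpha^3x,\\
f_3&=x, & f_8&=y-\alpha,\\
f_4&=y, & f_9&=(\alpha-1)x-y+1,\\
f_5&=x-1, & f_{10}&=y-\alpha(\alpha-1)(x-1),\\
f_6&=y-1, & f_{11}&=y-\alpha(\alpha-1)x-\alpha.
\end{align*}
We also put $f_1=1$. Thus each $f_i$ is obtained by setting $z=1$ in a linear form defining $L_i$. In the notation of~\cite{Gue}, $\A_\alpha$ is $\mathcal{M}^\pm$ for $\alpha=e^{\pm \pi i/5}$, and $\mathcal{N}^\pm$ for $\alpha=e^{\pm 3\pi i/5}$. We shall use the three points
\begin{equation*}
P=L_5\cap L_6=(1,1),\quad Q=L_6\cap L_{11}=(-\alpha^{-1},1),\quad R=L_5\cap L_{11}=(1,\alpha^2).
\end{equation*}

\begin{propo}\label{Propo_Realization}
The combinatorics of $\A_\alpha$ is $\mathcal{K}$. In particular, $P$, $Q$ and $R$ are double points.
\end{propo}

\begin{proof}
Substitution shows that the lines indexed by the sets~\eqref{Eq_Multiple} pass respectively through the ten distinct points
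\begin{gather*}
[0:1:0],\quad [1:0:0],\quad (0,1),\quad (1,0),\\
[1:\alpha^2-\alpha:0],\quad (-\alpha^2,1+\alpha^2),\quad (0,\alpha),\quad (\tfrac{1}{1-\alpha},0),\quad (1,\alpha),\quad (-\alpha^2,1).
\end{gather*}
To exclude other concurrences, view the pairs~\eqref{Eq_Double} as the edges of a graph. Suppose that the point attached to a set $S$ of~\eqref{Eq_Multiple} lies on $L_k$, with $k\notin S$. Since the ten points are distinct, $k$ is adjacent to every element of $S$. But the only vertices with more than two neighbours are $7$, $8$, $9$ and $10$, and their sets of neighbours $\set{4,8,9}$, $\set{2,7,10}$, $\set{1,7,10}$ and $\set{3,8,9}$ do not occur in~\eqref{Eq_Multiple}. Finally, three lines meeting outside the ten points would give a triangle of the graph. The only triangle is $\set{5,6,11}$, and these lines are not concurrent because $P\neq Q$.
\end{proof}

Let $h:(\CC\PP^2,\A)\to(\CC\PP^2,\A')$ be a homeomorphism, that is, a homeomorphism of $\CC\PP^2$ sending the union of the lines of $\A$ onto that of $\A'$. The singular points are those at which this union is not a topological surface, and the lines are the closures of the connected components of the remaining part. Hence $h$ sends lines to lines and induces an isomorphism of the combinatorics. Moreover, all complex lines, with their complex orientations, represent the same generator of $H_2(\CC\PP^2;\ZZ)$. So $h$ either preserves the orientation of every line of $\A$, or reverses the orientation of every line.

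\begin{de}
In the first case, $h$ is \emph{orientation-preserving}. It is \emph{order-preserving} if it sends the $i$th line of $\A$ to the $i$th line of $\A'$ for every $i$.
\end{de}

\begin{rmk}
In~\cite{Gue} the first condition is phrased in terms of the orientation of $\CC\PP^2$, and complex conjugation is counted as orientation-reversing. The condition has to be understood as above, or equivalently in terms of meridians as in~\cite[Introduction]{GueLoop}. Indeed, every homeomorphism of $\CC\PP^2$ acts by $\pm1$ on $H^2$ and so preserves the orientation of the $4$-manifold. This includes complex conjugation, which sends $\A_\alpha$ to $\A_{\bar\alpha}$; what it reverses is the orientation of the lines.
\end{rmk}

From now on, $\alpha$ and $\beta$ are roots of $\Phi_{10}$. The main theorem of~\cite{Gue} and its corollary read as follows.

\begin{thm}\label{Thm_Main}
If a homeomorphism $(\CC\PP^2,\A_\alpha)\to(\CC\PP^2,\A_\beta)$ preserves order and orientation, then $\beta=\alpha$. In other words, $\mathcal{N}^+$, $\mathcal{N}^-$, $\mathcal{M}^+$ and $\mathcal{M}^-$ have four different oriented and ordered topological types.
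\end{thm}

\begin{cor}\label{Cor_Ordered}
If a homeomorphism $(\CC\PP^2,\A_\alpha)\to(\CC\PP^2,\A_\beta)$ preserves the order, then $\beta\in\set{\alpha,\bar\alpha}$. Thus the ordered topological type of $\mathcal{N}^+$ and $\mathcal{N}^-$ differs from that of $\mathcal{M}^+$ and $\mathcal{M}^-$.
\end{cor}

We prove these two statements in Subsection~\ref{Subsection_Computation}.

\section{Zariski pairs}\label{Section_Pairs}

As in~\cite{Gue}, let $\mathfrak{A}_\alpha=\A_\alpha\cup\set{L_{12}}$, where $L_{12}$ is any line which passes through $[0:1:0]$ and through no other singular point of $\A_\alpha$. The four resulting arrangements are denoted by $\mathfrak{N}^\pm$ and $\mathfrak{M}^\pm$, according to the value of $\alpha$. They share a combinatorics $\mathfrak{K}$, whose sets with at least three elements are those of~\eqref{Eq_Multiple}, with $\set{1,3,5,7}$ enlarged to $\set{1,3,5,7,12}$.

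\begin{propo}\label{Propo_Aut}
The identity is the only automorphism of $\mathfrak{K}$.
\end{propo}

\begin{proof}
An automorphism preserves the unique quintuple $\set{1,3,5,7,12}$. Among its elements, $7$ alone lies in two triples and $12$ alone lies in none, so both are fixed. So is $11$, the only index lying in four triples.

A set of $\mathfrak{K}$ containing two fixed indices is preserved. Hence $\set{2,7,11}$ is preserved and $2$ is fixed. The other triple containing $7$, namely $\set{6,7,10}$, is then preserved too. As $6$ lies in two quadruples and $10$ in only one, both are fixed, and $\set{1,10,11}$ shows that $1$ is fixed. Each of the three quadruples now contains two fixed indices and is preserved. Intersecting them with the quintuple and with each other shows that $3$, $5$ and $4$ are fixed. Finally, $\set{1,4,6,8}$ and $\set{2,3,6,9}$ show that $8$ and $9$ are fixed.
\end{proof}

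\begin{thm}\label{Thm_Twelve}
Let $h:(\CC\PP^2,\mathfrak{A}_\alpha)\to(\CC\PP^2,\mathfrak{A}_\beta)$ be any homeomorphism. Then $\beta\in\set{\alpha,\bar\alpha}$, and $\beta=\alpha$ if $h$ is orientation-preserving.
\end{thm}

\begin{proof}
By Proposition~\ref{Propo_Aut}, $h$ preserves the order. It is therefore an order-preserving homeomorphism $(\CC\PP^2,\A_\alpha)\to(\CC\PP^2,\A_\beta)$, to which Corollary~\ref{Cor_Ordered} and Theorem~\ref{Thm_Main} apply.
\end{proof}

\begin{cor}
The oriented topological types of $\mathfrak{N}^+$, $\mathfrak{N}^-$, $\mathfrak{M}^+$ and $\mathfrak{M}^-$ are pairwise different. Each of $\mathfrak{N}^+$, $\mathfrak{N}^-$ forms a \textsc{Zariski} pair with each of $\mathfrak{M}^+$, $\mathfrak{M}^-$.
\end{cor}

The line $x=tz$ can serve as $L_{12}$ for all but finitely many $t$, so one rational value of $t$ works for the four roots. With this choice, the \textsc{Galois} group of $\QQ(\alpha)$ permutes the four arrangements transitively, and the pairs are arithmetic.

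\section{Oriented and ordered topological types}\label{Section_Distinction}

Let $h:(\CC\PP^2,\A_\alpha)\to(\CC\PP^2,\A_\beta)$ be a homeomorphism preserving order and orientation. Objects attached to $\A_\beta$ carry a prime. Since $h$ preserves the line at infinity, it restricts to a homeomorphism of $\CC^2$.

\subsection{The logarithms of a homeomorphism}

\begin{lem}\label{Lem_Log}
There are continuous functions $u_i:\CC^2\setminus L_i\to\CC$, for $1\leq i\leq 11$, such that $u_1=0$ and
\begin{equation*}
f_i'\circ h=e^{u_i}f_i .
\end{equation*}
\end{lem}

\begin{proof}
For $i=1$ both sides equal $1$. Let $i\neq1$, and let $L$ be one of the axes $L_3$, $L_4$ on which $f_i$ is not constant. Then $L$ meets $L_i$ in exactly one point of $\CC^2$, and the same holds for the lines $L'=h(L)$ and $L_i'$. So $f_i$ and $f_i'$ are complex coordinates on the affine parts of $L$ and $L'$. In these coordinates, $h$ is an orientation-preserving homeomorphism of $\CC$ fixing $0$. Hence both $f_i$ and $f_i'\circ h$ have winding number $1$ along the positively oriented circle $|f_i|=1$ of $L$.

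This circle generates the fundamental group of $\CC^2\setminus L_i\cong\CC^*\times\CC$. Therefore the map $(f_i'\circ h)/f_i:\CC^2\setminus L_i\to\CC^*$ is trivial on fundamental groups, and it lifts through $\exp:\CC\to\CC^*$.
\end{proof}

\begin{lem}\label{Lem_Constant}
If $L_i$, $L_j$ and $L_k$ are distinct and concurrent in $\CC\PP^2$, with $k\neq1$, then $u_i-u_j$ is constant on $L_k\setminus(L_1\cup L_i\cup L_j)$.
\end{lem}

\begin{proof}
The linear forms defining $L_i$ and $L_j$ have the same zero on $L_k$, so $f_i/f_j$ is constant along $L_k$. Likewise, $f_i'/f_j'$ is constant along $L_k'=h(L_k)$. By Lemma~\ref{Lem_Log}, $e^{u_i-u_j}$ is constant on $L_k\setminus(L_1\cup L_i\cup L_j)$. This set is a sphere with at most two punctures. It is connected, so the continuous function $u_i-u_j$ is constant on it.
\end{proof}

\subsection{Computation on the triangle}\label{Subsection_Computation}

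\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
Consider the function
\begin{equation*}
u=u_1-u_2-2u_3+2u_4+u_7+2u_8-2u_9-u_{10}.
\end{equation*}
It does not involve $u_5$, $u_6$ or $u_{11}$, so it is defined at the double points $P$, $Q$ and $R$. By~\eqref{Eq_Multiple}, the eight other lines meet the sides of the triangle in the following concurrent groups:
\begin{equation*}
\begin{array}{ll}
\text{on } L_5: & \set{1,3,7},\ \set{2,4,10},\ \set{8,9};\\
\text{on } L_{11}: & \set{1,10},\ \set{2,7},\ \set{3,8},\ \set{4,9};\\
\text{on } L_6: & \set{1,4,8},\ \set{2,3,9},\ \set{7,10}.
\end{array}
\end{equation*}
Grouping the terms of $u$ accordingly gives three identities:
\begin{align*}
u&=(u_1-u_3)+(u_7-u_3)+(u_4-u_2)+(u_4-u_{10})+2(u_8-u_9),\\
u&=(u_1-u_{10})+(u_7-u_2)+2(u_8-u_3)+2(u_4-u_9),\\
u+5(u_2-u_1)&=2(u_4-u_1)+2(u_8-u_1)+2(u_2-u_3)+2(u_2-u_9)+(u_7-u_{10}).
\end{align*}
By Lemma~\ref{Lem_Constant}, the right-hand sides are constant, where defined, on $L_5$, $L_{11}$ and $L_6$ respectively. The first two identities give $u(P)=u(R)=u(Q)$. Since $u_1=0$, the third gives $u(P)+5u_2(P)=u(Q)+5u_2(Q)$. Hence
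\begin{equation*}
u_2(P)=u_2(Q).
\end{equation*}
As $h$ preserves the order, $h(P)=P'=(1,1)$ and $h(Q)=Q'=(-\beta^{-1},1)$. With $f_2=f_2'=x+y-1$, we obtain
\begin{equation*}
1=\frac{f_2'(P')}{f_2(P)}=e^{u_2(P)}=e^{u_2(Q)}=\frac{f_2'(Q')}{f_2(Q)}=\frac{-\beta^{-1}}{-\alpha^{-1}}=\frac{\alpha}{\beta}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_Ordered}]
If the homeomorphism is orientation-preserving, then $\beta=\alpha$ by Theorem~\ref{Thm_Main}. Otherwise it reverses the orientation of every line. Followed by complex conjugation, it becomes a homeomorphism $(\CC\PP^2,\A_\alpha)\to(\CC\PP^2,\A_{\bar\beta})$ preserving order and orientation, so $\bar\beta=\alpha$.
\end{proof}

\begin{rmk}\label{Rmk_Credit}
Modulo $5$, the coefficients $n_i$ in $u=\sum n_iu_i$ are $(1,4,3,2,0,0,1,2,3,4,0)$. These are the exponents of the character $\xi$ of~\cite{Gue}, and $L_5$, $L_6$, $L_{11}$ support the cycle chosen there. The function $\prod f_i^{n_i}$ is constant on $L_5$ and on $L_{11}$, and is a constant multiple of $x^{-5}$ on $L_6$. It is thus a fifth power on each side of the triangle, which is the kind of situation treated with cyclic covers in~\cite{Shi,ACM}. The number preserved by $h$ in our proof, the fifth root of unity $f_2(Q)/f_2(P)=-\alpha^{-1}$, is a cross-ratio of the four points cut on $L_6$ by $L_1$, $L_2$, $L_5$ and $L_{11}$.
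\end{rmk}

\end{document}
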